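# Lie symmetries, resonances and the first integrals of generalized shallow-water equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all first integrals, local or nonlocal, of the generalized Camassa–Holm and Benjamin–Bona–Mahony equations which are analytic near the origin of a Sobolev space. On the line and on a circle of any length, every such integral is a function of the mass, the $H^1$ energy and the Hamiltonian. The only exception is the Camassa–Holm equation itself. The scaling Lie symmetry reduces the problem to polynomial functionals, whose kernels may be arbitrary tempered distributions. We reduce these to conservation laws, which we find from the resonances of the equations.

## 1 Introduction

Lie symmetries and singularity analysis are standard tools for testing the integrability of a differential equation. For finite-dimensional homogeneous systems, Yoshida [1] combined the two to obtain obstructions to first integrals. For a partial differential equation one usually studies only local conservation laws. This leaves a gap, because a conserved quantity can be nonlocal, as the spectral invariants of a Lax operator usually are.

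We consider the generalized Camassa–Holm (CH) equation [2,3]
$$u_t-u_{xxt}+\tfrac{(k+1)(k+2)}2u^ku_x=\left(\tfrac k2u^{k-1}u_x^2+u^ku_{xx}\right)_x \tag{1}$$
and the generalized Benjamin–Bona–Mahony (BBM) equation
$$u_t-u_{xxt}+\beta u^ku_x=0,\qquad\beta\ne0, \tag{2}$$
where $k$ is a positive integer. Anco, Recio, Gandarias and Bruzón [3] asked whether (1) is integrable for some $k\neq1$. Paliathanasis [4] classified the similarity reductions of both equations and concluded from a singularity test that they are integrable.

Other work points the opposite way. For the BBM equation, Olver [5] found exactly three conservation laws with densities depending on $x$-derivatives. Duzhin and Tsujishita [6] extended this to all local conservation laws, and McLeod and Olver [7] obtained a negative Painlevé test. Hay, Hone, Novikov and Wang [8] showed that homogeneous equations of CH type with $k>2$ fail the Dubrovin–Zhang test for formal symmetries. None of these results classifies nonlocal first integrals. The resonance criterion of Zakharov and Schulman [9] allows nonlocality, but it requires regular Fourier kernels; see [10] for a recent formulation.

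In this work we prove that (1) with $k\ge2$ and (2) with $k\geq1$ have no fourth first integral analytic near the origin. We assume neither locality, nor translation invariance, nor regularity of the kernels. In this sense the equations are not integrable, contrary to the conclusion of [4].

Our resonance argument follows [9] and uses the symbolic representation of differential polynomials [11]. The obstruction in the last step of the proof is familiar from iterated integrals [12] and bilocal charges [13]. The main new step is the reduction of arbitrary polynomial functionals to conservation laws, for equations whose flow is itself nonlocal.

Section 2 contains the theorem and the algebraic tools. Section 3 treats conservation laws and Section 4 treats nonlocal integrals. The two equations are discussed in Sections 5 and 6, and Section 7 concludes.

## 2 Preliminaries

### 2.1 Lie symmetries and first integrals

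Both equations belong to the family
$$u_t=-W_x,\qquad W-W_{xx}=h:=\frac{a\,u^{k+1}}{k+1}-\frac{\varepsilon k}2u^{k-1}u_x^2-\varepsilon u^ku_{xx}, \tag{3}$$
with real constants $a,\varepsilon$. Put $A=a\,u^{k+2}/((k+1)(k+2))$. There are three conservation laws $D_t\rho_i+D_x\sigma_i=0$:
$$\begin{aligned}
\rho_1&=u,&\sigma_1&=W,\\
\rho_2&=\tfrac12(u^2+u_x^2),&\sigma_2&=uW-A+\tfrac\varepsilon2u^ku_x^2,\\
\rho_3&=A+\tfrac\varepsilon2u^ku_x^2,&\sigma_3&=\tfrac12(W^2-W_x^2)+\varepsilon u^ku_xW_x .
\end{aligned}$$
We write $I_i=\int\rho_i\,dx$. Then $h=\delta I_3/\delta u$.

Let $\mathbb X$ be the line or a circle, and let $\mathcal S$ be the Schwartz space or the space of smooth periodic functions, respectively. A *polynomial* on $\mathcal S$ is a finite sum $\sum_n\langle\varphi_n,u^{\otimes n}\rangle$ with $\varphi_n\in\mathcal S'(\mathbb X^n)$. By the kernel theorem, these are all the continuous polynomials.

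A functional $F$ is a *first integral* if $\dot F:=dF(u)(-W_x)$ vanishes for every $u\in\mathcal S$ in its domain.

**Theorem 1.** *Suppose that*
$$a\notin\{0,\ \varepsilon,\ 3\varepsilon,\ 4\varepsilon\}. \tag{4}$$

*(a) Every polynomial first integral of (3) is a polynomial in $I_1,I_2,I_3$.*

*(b) Let $F$ be a first integral which is analytic near $0$ in $H^\nu(\mathbb X)$, $\nu\ge1$. Then near $0$ we have $F=\sum_n\Phi_n(I_1,I_2,I_3)$ with polynomials $\Phi_n$. On the line, $I_1$ does not occur.*

*(c) Part (a) remains true if one adds to $\rho_3$ any polynomial in $u,u_x,\dots$ of degree at most $k+1$ without constant term, and changes $h$ and $I_3$ accordingly.*

We first deduce (b) and (c) from (a).

Equation (3) has the Lie symmetry $kt\partial_t-u\partial_u$, since its vector field is homogeneous of degree $k+1$. Hence each homogeneous Taylor term of $F$ is a first integral, and (a) applies to it. On the line, $u+\delta\chi(\delta x)$ tends to $u$ in $H^\nu$ as $\delta\to0$, while $I_1$ is shifted by the arbitrary constant $\int\chi$. Continuity therefore removes $I_1$. This proves (b).

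In (c), the part of highest degree of a first integral is a first integral of (3). We subtract the corresponding polynomial in the three modified integrals and use induction on the degree.

From now on we assume (4). Polynomial identities extend to complex $u$, so we work over $\mathbb C$.

### 2.2 Local quantities

Let $\mathcal A$ be the polynomial ring in $u_i,W_j,Z_j$ ($i,j\geq0$), with $u_0=u$ and $W_0=W$. It carries the commuting derivations
$$D_xu_i=u_{i+1},\qquad D_xW_j=Z_j,\qquad D_xZ_j=W_j-D_t^jh,$$
$$D_tu_i=-D_x^iZ_0,\qquad D_tW_j=W_{j+1},\qquad D_tZ_j=Z_{j+1}.$$
Let $\mathcal A^N$ be the subring in which $j<N$. Since $D_t^jh\in\mathcal A^j$, this subring is stable under $D_x$.

Assign degree $1$ to $u_i$ and degree $(j+1)k+1$ to $W_j$ and $Z_j$. Then $D_x$ preserves degrees and $D_t$ raises them by $k$. Let $\mathcal A_+$ be the sum of the components of positive degree.

For $u\in\mathcal S$, each $b\in\mathcal A_+$ defines a function $b[u]\in\mathcal S$, by means of $W_j[u]=(1-\partial_x^2)^{-1}(D_t^jh)[u]$. Under this evaluation $D_t$ is differentiation along (3).

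The constant solution $u=1$ has $W_0=a/(k+1)$, and all other generators vanish on it. Let $b|_1$ be the value of $b$ there, and let $\mathfrak m=\{b:b|_1=0\}$. Both derivations map $\mathcal A$ into $\mathfrak m$. Thus $b\mapsto b-b|_1$ identifies $\mathcal A_+$ with $\mathfrak m$, compatibly with $D_x$ and $D_t$.

Evaluate $b$ on $u=1+\sum_{j=1}^m\tau_je^{s_jx}$, where $\tau_j^2=0$, inverting $1-\partial_x^2$ on exponentials. The coefficient of $\prod\tau_je^{s_jx}$ is the *symbol* $\hat b_m(s_1,\dots,s_m)$. It is a symmetric rational function, with poles only where a partial sum of the $s_j$ equals $\pm1$. With $q=\sum_{i\le j}s_is_j$ we have
$$\hat h_1=a-\varepsilon s^2,\qquad \hat h_2=k(a-\varepsilon q),\qquad \hat h_3=k(k-1)(a-\varepsilon q).$$
The phase speed and the frequency of linear waves are
$$\gamma(s)=\frac{a-\varepsilon s^2}{1-s^2},\qquad\omega(s)=s\gamma(s).$$

**Lemma 2.** *(i) For $m\ge1$, the symbol identifies $(\mathfrak m^m\cap\mathcal A^N)/(\mathfrak m^{m+1}\cap\mathcal A^N)$ with the space of symmetric polynomials divided by $\prod_j(1-s_j^2)^N$. On these symbols $D_x$ and $D_t$ act as multiplication by $\sum s_j$ and $-\sum\omega(s_j)$.*

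*(ii) The maps $D_t$ and $D_x-\lambda$, $\lambda\in\mathbb C$, are injective on $\mathcal A_+$.*

*(iii) $\mathcal A_+$ is a free $\mathbb C[D_x]$-module with a homogeneous basis $(f_\alpha)$.*

*Proof.* The first symbols of $u_i,W_j,Z_j$ are $s^i$, $(-\omega)^j\gamma$ and $s(-\omega)^j\gamma$. Since $a\ne\varepsilon$, the last two have poles of order $j+1$ at $s=\pm1$, with independent pairs of leading coefficients. For $j<N$ these symbols therefore form a basis of $(1-s^2)^{-N}\mathbb C[s]$. Taking symmetric powers gives (i). Applying (i) to the lowest nonzero symbol gives (ii).

For (iii), fix a degree. Let $E_K$ be the finite-dimensional space of elements of that degree which contain no $u_i$ with $i>K$. Put $M_K=\mathbb C[D_x]E_K$, so that $M_K=E_K+(D_x-\lambda)M_K$.

For large $K$, the condition $(D_x-\lambda)b\in E_K$ forces $b\in E_K$, as the highest $u_i$ in $b$ shows. Hence $(D_x-\lambda)b\in M_K$ forces $b\in M_K$. The modules $M_K$ and $M_{K+1}/M_K$ are thus finitely generated and torsion-free, hence free. A basis is built by successive extension. ∎

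### 2.3 Formal series

By a *formal series* over an interval $J$ we mean a power series in the generators of some $\mathcal A^N$, centred at the solution $u=1$. Each homogeneous part is required to be a polynomial with coefficients in $C^\infty(J)$. The operator $D_x$ also differentiates these coefficients.

**Lemma 3.** *If $g$ is a formal series and $b=D_xg$ is a polynomial, then $g$ is a polynomial.*

*Proof.* Choose $K$ so that $b$ and the $D_xZ_j$, $j<N$, contain no $u_i$ with $i>K$. For $i\ge K$ we have $[\partial_{u_{i+1}},D_x]=\partial_{u_i}$, and so $\partial_{u_i}g=(-D_x)^l\partial_{u_{i+l}}g$ for every $l$. The order of vanishing of the right side tends to infinity with $l$. Therefore $\partial_{u_i}g=0$ for $i\geq K$.

Let $z$ denote the variables $u_0,\dots,u_K,W_j,Z_j$. Let $\Xi$ be the vector field in $z$ obtained from $D_x$ by putting $u_{K+1}=0$. It vanishes at the centre $z_*$. Define $Y_0=\partial_{u_K}$ and $Y_{l+1}=[\Xi,Y_l]$. Since $Y_0g=0$ and $(\partial_x+\Xi)g=b$, every $Y_lg$ is a polynomial.

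The vectors $Y_l(z_*)$ span the tangent space. This is the Kalman–Hautus argument of control theory. If they did not, their annihilator would contain an eigenvector of the linearization of $\Xi$. That eigenvector is a nonzero linear form $\zeta$ in $z-z_*$, free of $u_K$, with $(D_x-\lambda)\zeta\in\mathfrak m^2$. This contradicts Lemma 2(i).

By Cramer's rule, $\Gamma=\nabla_zg$ is therefore rational in $z$, with a denominator independent of $x$. It satisfies
$$D_x\Gamma+(\partial\Xi/\partial z)^{T}\Gamma=\nabla_zb .$$
Suppose that $\Gamma$ has a pole along an irreducible polynomial $\pi$. Consider its maximal order over all components and all $x$. The term $D_x\Gamma$ has a pole of higher order unless $\pi$ divides $D_x\pi$. Since $D_x$ preserves degrees, divisibility means $D_x\pi=\lambda\pi$ for a constant $\lambda$, which Lemma 2(ii) excludes. Thus $\Gamma$, and with it $g$, is a polynomial. ∎

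## 3 Conservation laws

We study relations of the form
$$D_t\rho+(D_x-\lambda)\sigma=0,\qquad\rho,\sigma\in\mathcal A_+,\quad\lambda\in\mathbb C. \tag{5}$$

### 3.1 Resonance analysis

For a set of indices $S$ put $s_S=\sum_{j\in S}s_j$, $\omega_S=\sum_{j\in S}\omega(s_j)$ and $\tau_S=\prod_{j\in S}\tau_j$. We look for a solution
$$u=1+\sum_{S\neq\emptyset}c_S\tau_Se^{s_Sx-\omega_St},\qquad c_{\{j\}}=1.$$
The corresponding coefficient of $b[u]$ is
$$b_S=\sum\hat b_l(s_{B_1},\dots,s_{B_l})\,c_{B_1}\cdots c_{B_l},$$
where the sum runs over the partitions of $S$ into blocks $B_i$. Write $h_S=\hat h_1(s_S)c_S+T_S$. Then (3) and (5) give
$$\big(\omega(s_S)-\omega_S\big)c_S=-\frac{s_ST_S}{1-s_S^2},\qquad\omega_S\rho_S=(s_S-\lambda)\sigma_S. \tag{6}$$

Let $e_i$ denote the elementary symmetric functions. For three or four numbers with sum zero, respectively,
$$\sum\omega(s_j)=(a-\varepsilon)\frac{e_3(3+e_2)}{\prod(1-s_j^2)},\qquad\sum\omega(s_j)=(a-\varepsilon)\frac{e_3(3+e_2-e_4)}{\prod(1-s_j^2)}. \tag{7}$$
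Both identities follow by evaluating the logarithmic derivative of $\prod(z-s_j)$ at $z=\pm1$. The first one yields
$$c_{12}=-\frac{k(a-\varepsilon q)(1-s_1^2)(1-s_2^2)}{(a-\varepsilon)\,s_1s_2\,(3-q)},\qquad q=s_1^2+s_1s_2+s_2^2. \tag{8}$$

**Lemma 4.** *Let (5) hold.*

*(i) If $\lambda\ne0,\pm1$, then $\hat\rho_1(\lambda)=0$.*

*(ii) If $\lambda=0$, then $\phi(s)=\hat\rho_2(s,-s)$ is a linear combination of $1$ and $s^2$.*

*Proof.* (i) By (6), $\omega(\lambda)\hat\rho_1(\lambda)=0$. It remains to treat $\varepsilon\neq0$ and $\lambda^2=a/\varepsilon$. On the line $s_1+s_2=\lambda$, equation (6) gives
$$\hat\rho_1(\lambda)c_{12}+\hat\rho_2(s_1,s_2)=0.$$
Consider a point of this line with $q=3$. There $(1-s_1^2)(1-s_2^2)=(\lambda^2-1)(\lambda^2-4)\neq0$, and $a-\varepsilon q\ne0$, both by (4). So $\hat\rho_2$ is regular there, while $c_{12}$ has a pole. Hence $\hat\rho_1(\lambda)=0$.

(ii) Take $S=\{1,2,3,4\}$ with $s_S=0$, and consider the resonance surface
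$$\mathcal R:\quad e_4=e_2+3.$$
With $p=s_1s_2$ and $p'=s_3s_4$, its equation reads $(p-1)(p'-1)=4-(s_1+s_2)^2$. Thus any two of the $s_j$ are local coordinates at a generic point of $\mathcal R$. We work near such a point.

Off $\mathcal R$, (6) gives $c_S=0$ and $\rho_S=0$. The only terms of $\rho_S$ which can be singular on $\mathcal R$ are
$$\phi(s_j)\,c_{S\setminus j}=-\frac{\Omega(s_j)\,T_{S\setminus j}}{\omega_S},\qquad\Omega(s)=\frac{s\phi(s)}{1-s^2}.$$
Therefore $\sum_j\Omega(s_j)T_{S\setminus j}=0$ on $\mathcal R$.

We now compute these amplitudes. Put $y=p+p'$ and $\alpha=a+\varepsilon e_2$. On $\mathcal R$,
$$q(s_1,s_2)=p'-e_2,\qquad3-q(s_1,s_2)=p'(p-1),\qquad(1-s_1^2)(1-s_2^2)=(p-1)(y+2).$$
By (8), the contribution of the block $\{1,2\}$ to $T_{\{1,2,3\}}$ is
$$\hat h_2(s_1+s_2,s_3)\,c_{12}=-\frac{k^2(\alpha-\varepsilon p)(\alpha-\varepsilon p')(y+2)}{(a-\varepsilon)e_4}.$$
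Over the three splittings of $S$ into two pairs, $\sum y=e_2$ and $\sum y^2=e_2^2+8e_4$. Also $\hat h_3=k(k-1)\alpha$. Hence all four $T_{S\setminus j}$ are equal to
$$T=k(k-1)\alpha-\frac{k^2\left[(\alpha^2+\varepsilon^2e_4)(e_2+6)-\varepsilon\alpha(e_2^2+2e_2+8e_4)\right]}{(a-\varepsilon)e_4},\qquad e_4=e_2+3. \tag{9}$$
As a function of $e_2$, this has residue
$$-\frac{3k^2(a-3\varepsilon)(a-4\varepsilon)}{a-\varepsilon}\ne0$$
at $e_2=-3$. So $T\not\equiv0$, and $\sum_j\Omega(s_j)=0$ on $\mathcal R$.

The functions $s_1,\dots,s_4$ define a 4-web on $\mathcal R$. By Bol's bound [14], the space of relations $\sum_jg_j(s_j)\,ds_j=0$ of a planar 4-web has dimension at most three. Three independent relations are obtained by differentiating the identities
$$\sum s_j=0,\qquad\sum\frac1{1-s_j}=1,\qquad\sum\frac1{1+s_j}=1,$$
which hold on $\mathcal R$. Hence $\Omega$ is a linear combination of $1$, $s$ and $(1\mp s)^{-1}$. Since $\Omega$ is odd, it is a combination of $s$ and $s/(1-s^2)$. ∎

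### 3.2 Classification

**Proposition 5.** *Let (5) hold. Then $\rho=\sum t_i\rho_i+(D_x-\lambda)g$, with $g\in\mathcal A_+$ and constants $t_i$ which vanish if $\lambda\neq0$.*

*Proof.* We work in $\mathfrak m$. The second symbols of $\rho_1,\rho_2,\rho_3$ at $(s,-s)$ are $0$, $1-s^2$ and $a-\varepsilon s^2$. If $\lambda=0$, Lemma 4(ii) lets us subtract a combination of the three known laws so that $\hat\rho_2(s,-s)=0$ and $\hat\rho_1(0)=0$.

For every $\lambda$ we now have $\hat\rho_1/(s-\lambda)\in(1-s^2)^{-N}\mathbb C[s]$ for large $N$. This uses Lemma 4(i) when $\lambda\ne0,\pm1$, and is automatic when $\lambda=\pm1$. Fix such an $N$ with $\rho\in\mathcal A^N$. Choose $g_1\in\mathfrak m\cap\mathcal A^N$ with that first symbol, and replace $(\rho,\sigma)$ by
$$\big(\rho-(D_x-\lambda)g_1,\ \sigma+D_tg_1\big).$$
Then $\rho\in\mathfrak m^2$. When $\lambda=0$, the function $\hat\rho_2(s,-s)$ is unchanged.

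Suppose that $\rho\in\mathfrak m^m$ with $m\ge2$. Lemma 2(i) gives $\sigma\in\mathfrak m^m$ and
$$\Big(\sum\omega(s_j)\Big)\hat\rho_m=\Big(\sum s_j-\lambda\Big)\hat\sigma_m.$$
The poles of $\omega$ show that $\sum\omega(s_j)$ vanishes identically on the hyperplane $\sum s_j=\lambda$ only when $m=2$ and $\lambda=0$. That case has already been arranged. So $\hat\rho_m$ always vanishes on the hyperplane, and we can repeat the replacement with some $g_m\in\mathfrak m^m\cap\mathcal A^N$.

The formal series $g=\sum g_m$ satisfies $D_x(e^{-\lambda x}g)=e^{-\lambda x}(\rho-\sum t_i\rho_i)$, where $\rho$ is the original density. By Lemma 3, $g$ is a polynomial. ∎

### 3.3 Products of conservation laws

Define
$$\kappa_{ij}=\sigma_i\rho_j-\rho_i\sigma_j,\qquad\mathcal B=D_t\mathcal A_++\operatorname{span}\{\sigma_1,\sigma_2,\sigma_3\}.$$
The space $\mathcal B$ is a $\mathbb C[D_x]$-module. The densities $\rho_i$ have degrees $d_i=1,2,k+2$, and
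$$\rho_i|_1\neq0,\qquad\sigma_i|_1=\frac{a\,d_i}{d_i+k}\,\rho_i|_1. \tag{10}$$
Evaluation at $u=1$, degree by degree, shows that the $\sigma_i$ are independent modulo $D_t\mathcal A_++D_x\mathcal A_+$.

**Lemma 6.** *(i) The module $\mathcal A_+/\mathcal B$ is torsion-free.*

*(ii) The six elements $\rho_1,\rho_2,\rho_3,\kappa_{12},\kappa_{13},\kappa_{23}$ are linearly independent modulo $\mathcal B+D_x\mathcal A_+$.*

*Proof.* (i) Suppose that $(D_x-\lambda)\sigma=-D_t\rho+\sum t_i'\sigma_i$. If $\lambda=0$, the independence just noted gives $t_i'=0$. If $\lambda\neq0$, we remove the last sum by adding $\sum t_i'\sigma_i/\lambda$ to $\sigma$ and changing $\rho$. Proposition 5 and Lemma 2(ii) then give $\sigma=\sum t_i\sigma_i-D_tg\in\mathcal B$.

(ii) The six degrees $1,2,k+2,k+3,2k+3,2k+4$ are distinct. By (10), none of the six elements vanishes at $u=1$. The $\sigma_i$ have degrees $k+1,k+2,2k+2$. So we only have to exclude the following congruences modulo $D_t\mathcal A_++D_x\mathcal A_+$, with a constant $C\ne0$:
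$$\rho_3\equiv C\sigma_2,\qquad\text{and, if }k=1,\quad\rho_2\equiv C\sigma_1,\quad\kappa_{12}\equiv C\sigma_3 .$$

The function $b^*(s)=\hat b_2(s,-s)$ vanishes for $b\in D_t\mathcal A_++D_x\mathcal A_+$, because $1+\tau_1e^{sx-\omega t}+\tau_2e^{-sx+\omega t}$ solves (3). It excludes each of the three cases:

- $\rho_3^*$ is a polynomial, whereas $\sigma_2^*$ is $2\gamma$ plus a polynomial.
- $\rho_2^*=1-s^2$ is not proportional to $\sigma_1^*=k(a-\varepsilon s^2)$.
- $\kappa_{12}^*$ has at most simple poles, whereas $\sigma_3^*$ has the double poles of $(1+s^2)\gamma^2$. ∎

A *test map* on an interval $J$ is a linear map $\ell:\mathcal A_+\to C_c^\infty(J)$ with $\ell\circ D_x=\partial_x\circ\ell$. Its values on the basis $(f_\alpha)$ can be chosen freely. If $\ell$ is a test map, so is $\ell\circ D_t$. We put $\mu_i(\ell)=\int\ell(\rho_i)\,dx$ and $\mu=(\mu_1,\mu_2,\mu_3)$.

**Lemma 7.** *Let $E\subset\mathcal A_+$ be finite.*

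*(i) There is a test map $\ell$ with $\ell\circ D_t=0$ on $E$, for which the six numbers $\mu_i(\ell)$ and $\int\ell(\kappa_{ij})\,dx$, $i<j$, take any prescribed values.*

*(ii) If $\mu(\ell)=0$ and $n\ge1$, there is a test map $\ell'$ with $\ell'\circ D_t^n=\ell$ on $E$.*

*Proof.* Let $\ell_0:\mathcal B\to C_c^\infty(J)$ be a module map. We claim that on any finite subset of $\mathcal B$ it agrees with a test map having prescribed values of the six integrals.

Take a submodule $M$, generated by finitely many $f_\alpha$, which contains that subset and the six elements. By Lemma 6(i), $M=(M\cap\mathcal B)\oplus M'$ with $M'$ free. By Lemma 6(ii), the six elements have independent images in $M'/D_xM'$. Use $\ell_0$ on the first summand. Send the basis of $M'$ to suitable multiples of a bump function, and send the remaining $f_\alpha$ to zero. This proves the claim, and $\ell_0=0$ gives (i).

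For (ii), define
$$\ell_0(D_tb)=\ell(b),\qquad\ell_0(\sigma_i)=-\int^x\ell(\rho_i),$$
where the primitive has compact support because $\mu_i(\ell)=0$. This is a well-defined module map on $\mathcal B$. The claim gives a test map $\ell'$ with $\ell'\circ D_t=\ell$ on $E$ and $\mu(\ell')=0$. Repeat the construction with $D_tE,D_t^2E,\dots$ in place of $E$. ∎

## 4 Nonlocal first integrals

### 4.1 Functionals of several points

Let $\mathcal P_r$ be the span of the constants and of the functionals
$$\big\langle\varphi,\ b_1[u]\otimes\dots\otimes b_l[u]\big\rangle,\qquad l\le r,\quad\varphi\in\mathcal S'(\mathbb X^l),\quad b_i\in\mathcal A_+ . \tag{11}$$
Every polynomial of degree $n$ lies in $\mathcal P_n$. Since the $b_i$ may contain the nonlocal quantities $W_j$ and $Z_j$, the map $F\mapsto\dot F$ preserves each $\mathcal P_r$.

Let $\ell_1,\dots,\ell_r$ be test maps on pairwise disjoint intervals $J_1,\dots,J_r$. To a term (11) with $l=r$ we assign the number
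$$\sum_{\pi\in S_r}\big\langle\varphi,\ \ell_{\pi(1)}(b_1)\otimes\dots\otimes\ell_{\pi(r)}(b_r)\big\rangle,$$
and to the other terms we assign zero. Summing over a representation of $F\in\mathcal P_r$ gives a multilinear form $B_F(\ell_1,\dots,\ell_r)$.

**Proposition 8.** *The form $B_F$ depends only on $F$. It vanishes for all choices of intervals and test maps if and only if $F\in\mathcal P_{r-1}$.*

*Proof.* After integrating by parts and symmetrizing, the $r$-point terms of a representation become a finite symmetric sum
$$\sum_\alpha\big\langle\varphi_\alpha,\ f_{\alpha_1}[u]\otimes\dots\otimes f_{\alpha_r}[u]\big\rangle .$$
Its form vanishes exactly when every $\varphi_\alpha$ is supported on the union of the diagonals $x_i=x_j$. It suffices to prove that this happens if and only if $F\in\mathcal P_{r-1}$.

*Step 1: kernels supported on the diagonals.* Put $d(x)=x$ on the line and $d(x)=e^{2\pi ix/L}-1$ on the circle of length $L$. A tempered distribution has finite order. Hence, if $\varphi$ is supported on the diagonals, it is annihilated by $\prod_{i<j}d(x_i-x_j)^n$ for some $n$ [15, Theorem 2.3.3].

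Write this product as $d(x_1-x_2)^nG$. The distribution $G\varphi$ belongs to the space of sums
$$\sum_{l<n}\delta^{(l)}(x_1-x_2)\,\psi_l(x_2,\dots,x_r),\qquad\psi_l\in\mathcal S'.$$
Multiplication by $G$ is triangular on that space, with diagonal entries $G|_{x_1=x_2}$. It is surjective, because tempered distributions can be divided by each $d(x_i-x_j)$. So we can subtract an element of that space from $\varphi$ and leave a remainder annihilated by $G$.

By induction on the number of factors, $\varphi$ is a sum of such expressions, one for each diagonal. Each of them defines a functional in $\mathcal P_{r-1}$.

*Step 2: localized solutions.* Choose $N$ so that $\mathcal A^N$ contains all the elements in use. Choose $w\in\mathfrak m\cap\mathcal A^N$ with first symbol $(1-s^2)^{-N}$. By Lemma 2(i), the elements $w,D_xw,D_x^2w,\dots$ give a basis modulo $\mathfrak m^2$, so they are formal coordinates. Every $b-b|_1$, with $b\in\mathcal A^N$, is thus a formal power series in them without constant term. Denote this series by $b\{w\}$.

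Substitute $w=\sum_i\eta_iw_i(x)$, where $w_i\in C_c^\infty(J_i)$ and the $\eta_i$ are formal parameters. The substitution respects products and $D_x$. Since the supports are disjoint,
$$b\{w\}=\sum_ib\{\eta_iw_i\}.$$
Put $v=u_0\{w\}$. The substituted $W_j$ satisfy their defining differential equations. On the circle those equations have unique solutions, and therefore
$$b[1+v]=b|_1+\sum_ib\{\eta_iw_i\}. \tag{12}$$

On the line we replace $1$ by $\chi_R(x)=\chi(x/R)$, where $\chi$ is a cutoff equal to $1$ near $0$. The Schwartz seminorms of $b[\chi_R]$ grow at most polynomially in $R$. Since $(1-\partial_x^2)^{-1}$ has kernel $\frac12e^{-|x|}$, we have $b[\chi_R]=b|_1+O(R^{-\infty})$ on compact sets, together with all derivatives. It follows that
$$b[\chi_R+v]=b[\chi_R]+\sum_ib\{\eta_iw_i\}+O(R^{-\infty})\quad\text{in }\mathcal S, \tag{13}$$
coefficient by coefficient. Indeed, (13) holds for the $u_i$, it is preserved by products and derivatives, and it passes from $D_t^jh$ to $W_j$.

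Now let $F\in\mathcal P_{r-1}$. Insert (12), or insert (13) and let $R\to\infty$. Keep only the monomials divisible by $\eta_1\cdots\eta_r$. Terms with fewer than $r$ factors contribute nothing. We obtain
$$\sum_\alpha\big\langle\varphi_\alpha,\ f_{\alpha_1}\{\eta_1w_1\}\otimes\dots\otimes f_{\alpha_r}\{\eta_rw_r\}\big\rangle=0. \tag{14}$$

*Step 3: separation.* Suppose that finitely many distributions $\psi_\alpha$ on an interval $J$ satisfy
$$\sum_\alpha\big\langle\psi_\alpha,f_\alpha\{\eta w\}\big\rangle=0\qquad\text{for all }w\in C_c^\infty(J).$$
We claim that they all vanish. By translating $w$ and shrinking $J$, we may mollify them and assume that they are smooth.

Each homogeneous part of $\sum\psi_\alpha f_\alpha\{w\}$ is then a differential polynomial in $w$ whose integral always vanishes. It is therefore a total derivative [16]. Hence
$$\sum\psi_\alpha\,(f_\alpha-f_\alpha|_1)=D_xg$$
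for a formal series $g$. By Lemma 3, $g$ is a polynomial. For any test map $\ell$, apply $\ell$ to the $\mathcal A_+$-components of this identity and integrate over $J$. The right side gives zero, so $\sum\int\psi_\alpha\,\ell(f_\alpha)\,dx=0$. The functions $\ell(f_\alpha)$ are arbitrary, which proves the claim.

Applying the claim to the $r$ factors of (14) in turn, we find that every $\varphi_\alpha$ vanishes on $J_1\times\dots\times J_r$. ∎

### 4.2 Proof of Theorem 1(a)

Let $F\in\mathcal P_r$ be a first integral, with $r\geq1$. We shall find a polynomial in $I_1,I_2,I_3$ which differs from $F$ by an element of $\mathcal P_{r-1}$. The theorem then follows by induction on $r$.

*The form $B_F$ involves only the three densities.* Since $\dot F=0$, Proposition 8 gives
$$\sum_{i=1}^rB_F(\ell_1,\dots,\ell_i\circ D_t,\dots,\ell_r)=0. \tag{15}$$
The form $B_F$ depends only on the values of the test maps on a finite set $E$ of basis elements. We may therefore assume that $\ell_2,\dots,\ell_r$ vanish in all high degrees. Then they are annihilated by composition with a high power of $D_t$.

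Suppose that $\mu(\ell_1)=0$. By Lemma 7(ii), $\ell_1=\ell'\circ D_t^n$ on $E$, with $n$ as large as we wish. Using (15) $n$ times moves every $D_t$ to the other arguments. For large $n$ this gives $B_F(\ell_1,\dots,\ell_r)=0$.

The same reasoning applies to each argument. Since $\mu$ is surjective, there are unique constants such that
$$B_F(\ell_1,\dots,\ell_r)=\sum_{\mathbf i\in\{1,2,3\}^r}C_{\mathbf i}\,\mu_{i_1}(\ell_1)\cdots\mu_{i_r}(\ell_r).$$
As the intervals vary, these constants define locally constant functions $C_{\mathbf i}(x_1,\dots,x_r)$ on the complement of the diagonals. They are invariant under simultaneous permutations of the points and the indices. Put
$$F_C=\frac1{r!}\sum_{\mathbf i}\int C_{\mathbf i}(x_1,\dots,x_r)\,\rho_{i_1}(x_1)\cdots\rho_{i_r}(x_r)\,dx_1\cdots dx_r .$$
By Proposition 8, $F'=F-F_C$ belongs to $\mathcal P_{r-1}$.

*The coefficients have no jumps.* For $r=1$ they are already constant. For $r\geq2$, let $\Delta_{\mathbf i}$ be the jump of $C_{\mathbf i}$ across $x_1=x_2$. By permutation invariance, it is skew in $i_1,i_2$. Using $D_t\rho_i=-D_x\sigma_i$ and integrating by parts, we obtain
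$$\dot F_C=\frac1{r!}\binom r2\sum_{\mathbf i}\int\Delta_{\mathbf i}\,\kappa_{i_1i_2}(x_1)\,\rho_{i_3}(x_3)\cdots\rho_{i_r}(x_r)\,dx_1\,dx_3\cdots dx_r .$$
On the other hand, $\dot F_C=-\dot F'$. We compare the $(r-1)$-point forms of the two sides.

Use Lemma 7(i) to choose $r-1$ test maps whose compositions with $D_t$ vanish on all the elements occurring in $F'$. The form of $\dot F'$ is then zero. Among the six integrals, let only that of $\kappa_{i_1i_2}$ be nonzero for the first map. For the other maps, let only those of $\rho_{i_3},\dots,\rho_{i_r}$, respectively, be nonzero. The form of $\dot F_C$ is then a nonzero multiple of $\Delta_{\mathbf i}$. Hence all the jumps vanish.

Any two components of the complement of the diagonals are joined by a path which crosses one diagonal at a time. So the $C_{\mathbf i}$ are constant, and
$$F_C=\frac1{r!}\sum_{\mathbf i}C_{\mathbf i}\,I_{i_1}\cdots I_{i_r}.$$
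This completes the proof. ∎

## 5 Generalized Camassa–Holm equation

Equation (1) is the case $\varepsilon=1$, $a=(k+1)(k+2)/2$. Condition (4) holds for every $k\ge2$, since then $a\geq6$.

For $k=1$ we have $a=3$ and $\alpha=e_4$, and the amplitude (9) vanishes identically. The conclusion of Theorem 1 also fails. On the circle, the Hill discriminant of $\psi_{xx}=(\frac14+\lambda(u-u_{xx}))\psi$ is conserved, and it supplies infinitely many independent analytic integrals [17].

**Corollary 9.** *On a circle, equation (1) has a first integral which is analytic near the origin of some $H^\nu$, $\nu\geq1$, and independent of $I_1,I_2,I_3$, if and only if $k=1$.*

This also restricts Lax pairs of arbitrary matrix size. Suppose that the spatial Lax matrix is periodic in $x$ and analytic near $u=0$ in finitely many derivatives of $u$. The traces of the powers of its monodromy are then analytic first integrals on $H^\nu$ for large $\nu$. For $k\geq2$, they are all functions of $I_1,I_2,I_3$.

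The expansion used in [4] to test (1) describes a simple pole of $1/u$. It is thus a Taylor expansion at a simple zero of $u$, and it does not test a singularity of the solution.

The case $k=1$, $a=3$ of (3) is the hyperelastic rod equation. Theorem 1 applies to it whenever $\varepsilon\notin\{\frac34,1,3\}$.

## 6 Generalized Benjamin–Bona–Mahony equation

Equation (2) is the case $\varepsilon=0$, $a=\beta$, so (4) always holds. The amplitude (9) becomes
$$T=-k\beta\,\frac{e_2+3k+3}{e_2+3}.$$

**Corollary 10.** *For every $k\geq1$, on the line or on any circle, each first integral of (2) which is analytic near the origin of $H^\nu$, $\nu\geq1$, is a function of $I_1,I_2,I_3$. Moreover, let $P$ be any polynomial of degree at least two. Then all polynomial first integrals of*
$$u_t-u_{xxt}+P(u)_x=0$$
*are polynomials in its mass, $H^1$ energy and Hamiltonian.*

The second statement is Theorem 1(c). For $P=u+u^2/2$, it shows that the three integrals of [5,6] generate all continuous polynomial integrals of the BBM equation, including the nonlocal ones.

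## 7 Conclusion

We classified the first integrals of the generalized CH and BBM equations which are analytic near the origin. Apart from the CH equation, these equations have only the three classical integrals and functions of them. The result holds for every positive integer power, on the line and for every spatial period. In this class of integrals it gives a negative answer to the integrability question of [3] and contradicts the integrability asserted in [4].

The theorem does not cover integrals which are singular at $u=0$ or are defined only away from it. It also leaves aside the values $a=0,\varepsilon,3\varepsilon,4\varepsilon$ in the larger family (3). Of these, only the CH case occurs among equations (1) and (2).
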